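\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact thermodynamics and linear stability of $\kappa$-deformed AdS black strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\kappa$-deformed Schwarzschild-AdS black string has so far been studied thermodynamically, to first order in the deformation parameter $a$. Here its thermodynamics is solved exactly and its dynamical stability is established. The mass, temperature, entropy, volume and Gibbs free energy are polynomials in a single variable. At fixed $a$ the temperature cannot exceed $9/(10a)$, the heat capacity diverges there and is negative for heavier strings, and the Gibbs free energy changes sign. These features are absent at first order. The effective source is then derived from two covariant actions, describing a nonlinear magnetic field and an elastic medium. For the coupled gravitational and matter perturbations of either model, we construct an energy that is a sum of squares and cannot increase. No growing mode therefore exists, for any wave vector, either parity, and any mass up to and including the extremal one.
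\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A negative cosmological constant allows horizons with flat cross sections. The simplest example in four dimensions is the black string of Lemos \cite{Lemos}, whose perturbations were studied in Ref.~\cite{CardosoLemos}. An extended horizon raises two stability questions. One is thermodynamic, and includes the competition with the anti-de Sitter (AdS) soliton \cite{HM,SSW}. The other is dynamical, since the horizon may develop growing ripples of the Gregory-Laflamme type \cite{GL}. Gubser and Mitra conjectured that local thermodynamic instability and dynamical instability occur together \cite{GM}.

Noncommutative corrections to such geometries are often modeled by an effective fluid \cite{Nicolini}. Starting from the $\kappa$-deformed Newtonian potential \cite{Rajagopal}, Kumara, Rajagopal and Wu \cite{Kumara} obtained the source
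\begin{equation}
T_t^{~t}=T_r^{~r}=-\frac{aM^2}{8\pi^2r^5},\qquad T_\perp^{~\perp}=\frac{3aM^2}{16\pi^2r^5},\label{source}
\end{equation}
where $a>0$ is the deformation parameter and $\perp$ is either transverse direction. Because the source contains the mass $M$, the area law conflicts with the usual first law. For spherical horizons, this has been handled by a correction factor \cite{Kumara,MaZhao}, or by integrating $dM/T$ to define a new entropy \cite{Ahmed}. Eslam Panah \cite{EP} constructed the corresponding black string and developed its thermodynamics to first order in $a$. At pressure $P$, that analysis finds local and global stability for horizon radii $0<r_+<9/(2aP)$, with no phase transition. It does not consider perturbations.

Dynamical stability is usually studied through master equations. These are available for planar horizons in Einstein-Maxwell theory \cite{KI}, and they give sufficient stability conditions for spherical black holes in nonlinear electrodynamics \cite{MS,NYS}. For planar black holes with elastic sources \cite{Alberte}, quasinormal modes have been computed in particular models \cite{Ammon}. A different method uses the canonical energy of Hollands and Wald \cite{HW}, whose positivity is the difficult step. Energies on null hypersurfaces have been developed for Schwarzschild spacetime \cite{Holzegel,Collingbourne} and, in Bondi gauge, for maximally symmetric backgrounds \cite{Chrusciel}. We know of no stability proof that covers the source \eqref{source}.

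In this work, we first obtain the thermodynamics of the string to all orders in $a$. It reproduces the expansions of Ref.~\cite{EP} but changes the conclusions drawn from them. We then give the source a covariant dynamics and prove that every one of these black strings is linearly stable. The proof borrows the null-slice energy method and the horizon condition of Ref.~\cite{HW}. Its new ingredient is the sum-of-squares identity \eqref{squares}, which also holds for general magnetic and elastic sources whose energy density is increasing and convex.

\section{\textbf{Field Equation and Black String Solutions}}

We set $c=G=1$ and write $\Lambda=-8\pi P=-3/\ell^2$. Einstein's equations with the source \eqref{source} have the solution \cite{EP}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\varphi^2+\alpha^2dz^2),\qquad
f=\frac{r^2}{\ell^2}-\frac{2M}{r}+\frac{aM^2}{2\pi r^3},\label{metric}
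\end{equation}
with $M>0$ and $\varphi\sim\varphi+2\pi$. Throughout, ``exact'' means exact for this metric.

\subsection{\textbf{Event Horizon}}

The horizon equation is a quintic in $r$, but it has a polynomial parametrization. At a zero $r_+$ of $f$, define
\begin{equation}
s=1-\frac{aM}{2\pi r_+^2},
\end{equation}
which is the correction factor of Ref.~\cite{Kumara}. Eliminating $M$ from $f(r_+)=0$ gives $ar_+/(2\pi\ell^2)=1-s^2$. Hence
\begin{equation}
r_+=\frac{3(1-s^2)}{4aP},\qquad M=\frac{9\pi(1-s)^3(1+s)^2}{8a^3P^2},\qquad f'(r_+)=\frac{2\pi}{a}(1-s)(1+5s).\label{param}
\end{equation}
By Descartes' rule, $f$ has at most two positive zeros, and $f\to+\infty$ both as $r\to0$ and as $r\to\infty$. The event horizon is therefore the zero with $f'\ge0$, and the black strings correspond exactly to
\begin{equation}
-\tfrac15\le s<1 .
\end{equation}
As $s$ decreases through this interval, $M$ increases from zero to the extremal value $3888\pi/(3125a^3P^2)$, in agreement with the bound in Ref.~\cite{EP}. The radius peaks at $s=0$, so $r_+\le3/(4aP)$. The negative temperatures found at first order for $r_+>9/(2aP)$ thus belong to no solution.

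\subsection{\textbf{Covariant Matter Models}}

Equation \eqref{source} does not say how the fluid responds to a perturbation. Nor can $a$ be a coupling constant of a local covariant theory, because $(t,r,\varphi,z)\to(t/\lambda,\lambda r,\varphi/\lambda,z/\lambda)$ maps the solution $(M,a)$ locally onto $(\lambda^3M,a/\lambda)$. We therefore obtain the source from matter carrying a conserved flux, with the action
\begin{equation}
I=\frac1{8\pi}\int d^4x\sqrt{-g}\left(\frac{\mathcal R}{2}-\Lambda-U\right).\label{action}
\end{equation}
Two standard choices are available.
\begin{itemize}
\item[I)] \textbf{Nonlinear magnetic field} \cite{Bronnikov}. Here $F=dA$, $B=(F_{\mu\nu}F^{\mu\nu}/2)^{1/2}$ and $U=U_0B^{5/2}$, with $U_0>0$. The background is $F=q\,d\varphi\wedge\alpha\,dz$.
\item[II)] \textbf{Elastic medium} \cite{Alberte}. Two scalars define $\mathcal I^{IJ}=\nabla X^I\cdot\nabla X^J$, the density $B=\sqrt{\det\mathcal I}$ and the shear $Y=\mathrm{tr}\,\mathcal I/(2B)-1$. We take $U=U_0B^{5/2}+n(B)Y+\mathcal O(Y^2)$, with any smooth shear modulus $n>0$ that is $\mathcal O(B^{5/2})$ at small $B$. The background is $X^I=\sqrt q\,(\varphi,\alpha z)$, on which $Y$ and its first variation vanish.
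\end{itemize}
In both cases $B=q/r^2$. The matter equations hold because the currents are transverse and depend only on $r$. The stress tensor is $8\pi T_t^{~t}=8\pi T_r^{~r}=-U$ and $8\pi T_\perp^{~\perp}=BU_B-U=3U/2$. It equals \eqref{source} when
\begin{equation}
U_0\,q^{5/2}=aM^2/\pi .\label{flux}
\end{equation}
The exponent $5/2$ is forced by the radial dependence of \eqref{source}. We will need the background functions
\begin{equation}
h=BU_B=\tfrac52U,\qquad m=B^2U_{BB}=\tfrac{15}4U,\qquad (r^2h)'=-2rm,\label{hm}
\end{equation}
and we set $n=0$ in model I. The last relation holds for every $U(B)$.

\section{\textbf{Thermodynamics}}

As in Ref.~\cite{EP}, extensive quantities are given per unit of $\alpha l_z$, where $l_z$ is the length of the string. Then $\mathcal M=M/2$ and $T=f'(r_+)/4\pi$, so
\begin{equation}
\mathcal M=\frac{9\pi(1-s)^3(1+s)^2}{16a^3P^2},\qquad T=\frac{(1-s)(1+5s)}{2a}.
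\end{equation}
At fixed $a$ and $P$,
\begin{equation}
\frac{d\mathcal M}{ds}=-\frac{9\pi(1-s)^2(1+s)(1+5s)}{16a^3P^2},\qquad
\frac1T\frac{d\mathcal M}{ds}=-\frac{9\pi(1-s^2)}{8a^2P^2}.
\end{equation}
The unique entropy that obeys $d\mathcal M=TdS$ at fixed $(a,P)$ and vanishes with the mass is therefore
\begin{equation}
S=\frac{3\pi(1-s)^2(2+s)}{8a^2P^2}=\frac{\pi r_+^2}{2}\,\frac{4(2+s)}{3(1+s)^2}.\label{S}
\end{equation}
The Gibbs free energy $G=\mathcal M-TS$ is
\begin{equation}
G=-\frac{3\pi\,g(s)}{16a^3P^2},\qquad g(s)=(1-s)^3(2s^2+5s-1).\label{G}
\end{equation}
At fixed $s$ we have $\mathcal M\propto a^{-3}P^{-2}$ and $S\propto a^{-2}P^{-2}$. The first law
\begin{equation}
d\mathcal M=TdS+VdP+\Phi_a\,da
\end{equation}
then holds exactly, with
\begin{equation}
V=-\frac{2G}{P}=\frac{3\pi\,g(s)}{8a^3P^3},\qquad
\Phi_a=\frac{2TS-3\mathcal M}{a}=-\frac{3\pi(1-s)^4(5+s)}{16a^4P^2}.\label{VPhi}
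\end{equation}
For small $a$ at fixed $r_+$, one has $1-s\simeq2aPr_+/3$, and
\begin{equation}
S\simeq\frac{\pi r_+^2}{2}\Big(1+\frac{4aPr_+}{9}\Big),\quad T\simeq2Pr_+\Big(1-\frac{2aPr_+}{9}\Big),\quad V\simeq\frac{2\pi r_+^3}{3},\quad\Phi_a\simeq-\frac{2\pi P^2r_+^4}{9}.
\end{equation}
These are the expressions of Ref.~\cite{EP}, apart from a factor of $P$ that is missing there in $\Phi_a$.

\subsection{\textbf{Smarr Relation}}

Equation \eqref{VPhi} contains two independent Smarr relations,
\begin{equation}
2\mathcal M=2TS-PV,\qquad 3\mathcal M=2TS-a\Phi_a .
\end{equation}
The second reflects the scaling map of Sec.~II\,B. Twice the first minus the second gives $\mathcal M=2TS-2PV+a\Phi_a$, so the relation of Ref.~\cite{EP} holds to all orders.

\subsection{\textbf{Local Stability}}

Since $dT/ds=(2-5s)/a$, the heat capacity at fixed $a$ and $P$ is
\begin{equation}
C_P=\frac{9\pi(1-s)^2(1+s)(1+5s)}{16a^2P^2\,(5s-2)}.
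\end{equation}
It diverges at $s=2/5$, where $r_+=63/(100aP)$ and the temperature reaches its maximum
\begin{equation}
T_{\max}=\frac{9}{10a},
\end{equation}
independently of the pressure. Each temperature $0<T<T_{\max}$ is shared by two strings. The lighter one has $s>2/5$ and $C_P>0$. The heavier one has $s<2/5$ and $C_P<0$.

Fixing $a$ is not the same as fixing the conserved flux. For the action \eqref{action} the Wald entropy is the area term $S_A=\pi r_+^2/2$, and $f(r_+)=0$ reads
\begin{equation}
\mathcal M=\frac{2\pi P}{3}\Big(\frac{2S_A}{\pi}\Big)^{3/2}+\frac{\pi U_0q^{5/2}}{16S_A},\qquad \Big(\frac{\partial\mathcal M}{\partial S_A}\Big)_{q,P}=T .\label{MSq}
\end{equation}
This function is strictly convex in $(S_A,q)$. Indeed, $S_A^{3/2}$ is convex, and the Hessian of $q^{5/2}/S_A$ has positive diagonal entries and determinant $5q^3/(4S_A^4)$. At fixed $a$, Eq.~\eqref{flux} forces $q$ to grow as $M^{4/5}$, and Eqs.~\eqref{param} and \eqref{S} give $dS_A=s\,dS$. The negative heat capacity thus comes from supplying flux together with mass. Section IV shows that it causes no dynamical instability in either model.

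\subsection{\textbf{Global Stability}}

Equation \eqref{G} shows that $G$ becomes positive for $s<(\sqrt{33}-5)/4$. Moreover, $dG=-SdT$, and the two branches meet at $T_{\max}$. The lighter string therefore always has the lower free energy, and $G$ is smallest at $s=2/5$, where $g=891/3125$.

Because $\varphi$ is periodic, the string also competes with the AdS soliton \cite{HM,SSW}, which we take to be the undeformed vacuum solution. The soliton has $G=-\ell/27$ at every temperature. This is the free energy $-r_+^3/(8\ell^2)$ of the undeformed string at $T=1/(2\pi\ell)$, where the thermal and spatial circles have equal length and $r_+=2\ell/3$. The deformed string is preferred precisely when $g(s)>a^3/(36\pi^3\ell^3)$. This defines the critical deformation
\begin{equation}
a_c=\pi\ell\left(\frac{32076}{3125}\right)^{1/3}\simeq6.83\,\ell .
\end{equation}
There are two cases.
\begin{itemize}
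\item[i)] For $a<a_c$, a first-order transition occurs at a unique temperature $T_c$, and the lighter string dominates for $T_c<T\le T_{\max}$.
\item[ii)] For $a>a_c$, the soliton has the lower free energy at every temperature.
\end{itemize}

\section{\textbf{Dynamical Stability}}

We now prove the following statement.

\textit{In models I and II, let $-1/5\le s<1$. Every smooth linear perturbation that is regular on the future horizon and satisfies the boundary conditions \eqref{bc} and \eqref{bcodd} has a nonnegative, nonincreasing energy. There is no exponentially growing mode of either parity, for any wave vector. There is also no static even-parity mode with nonzero wave vector, so no Gregory-Laflamme threshold exists.}

\subsection{\textbf{Perturbation Equations}}

Use the ingoing time $v=t+\int dr/f$. For each Fourier component, rotate $(\varphi,\alpha z)$ into coordinates $(x,y)$ with $x$ along the wave vector, whose magnitude is $k$. A prime, a dot and a subscript $x$ denote $\partial_r$, $\partial_v$ and $\partial_x$. Brackets $\langle\,\cdot\,\rangle$ denote the average over $x$, and from now on $\simeq$ means equality after averaging.

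The reflection $y\to-y$, accompanied by $A\to-A$ or $X^2\to-X^2$, separates the perturbations into even and odd sectors. In Bondi gauge the even sector is
\begin{equation}
ds^2=-(f+W)dv^2+2e^{2\beta}dv\,dr+r^2\left[e^{2\gamma}(dx-u\,dv)^2+e^{-2\gamma}dy^2\right],
\end{equation}
with $F=q\,d(x+\psi)\wedge dy$ or $X^I=\sqrt q\,(x+\psi,y)$. This gauge can always be reached. The conditions $g_{rr}=g_{rx}=0$ fix the $v$ and $x$ components of the gauge vector by integration from infinity, and the transverse determinant fixes its $r$ component algebraically.

We keep the boundary metric fixed and require finite energy:
\begin{equation}
\beta\to0,\qquad\gamma,u=\mathcal O(r^{-3}),\qquad W=\mathcal O(r^{-1}),\qquad\psi=\psi_0(v,x)+\mathcal O(r^{-1}).\label{bc}
\end{equation}
These estimates may be differentiated, with each $\partial_r$ lowering the power by one. The other asymptotic solution for the matter field, $\psi\sim\ln r$, has infinite energy.

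The $rr$ Einstein equation gives $\beta'=0$, so $\beta=0$. To second order, the matter invariants are then
\begin{equation}
B=\frac q{r^2}\Big\{1+\psi_x+\frac{r^2}{2}\left[f\psi'^2+2\psi'(\dot\psi+u)\right]\Big\},\qquad Y=\tfrac12(\psi_x-2\gamma)^2 .
\end{equation}
Up to total derivatives, $W$ drops out of the quadratic part of $8\pi I$, whose Lagrangian is
\begin{align}
L={}&-r^2\left(f\gamma'^2+2\gamma'\dot\gamma+u_x\gamma'\right)+\tfrac14r^4u'^2\notag\\
&-\tfrac12r^4h\left[f\psi'^2+2\psi'(\dot\psi+u)\right]-\tfrac12r^2\left[m\psi_x^2+n(\psi_x-2\gamma)^2\right].
\end{align}
Define
\begin{equation}
w=\tfrac12r^4u',\qquad Z=\gamma_x-\frac{w}{r^2}-r^2h\psi .
\end{equation}
Varying $u$, $\gamma$ and $\psi$ gives
\begin{align}
&w'-r^2\gamma'_x+r^4h\psi'=0,\label{E1}\\
&\left[r^2\left(f\gamma'+\dot\gamma+\tfrac12u_x\right)\right]'+r^2\dot\gamma'+r^2n(\psi_x-2\gamma)=0,\label{E2}\\
&\left[r^4h\left(f\psi'+\dot\psi+u\right)\right]'+r^4h\dot\psi'+r^2m\psi_{xx}+r^2n(\psi_x-2\gamma)_x=0.\label{E3}
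\end{align}
We also need the Bondi hypersurface equation for $W$, in which $\delta U=h\psi_x$. Likewise we need the ${}^r{}_x$ Einstein equation, in which $8\pi T^r{}_x=r^2h(f\psi'+\dot\psi+u)$. They read
\begin{align}
(rW)'&=Z_x-2ru_x,\label{E4}\\
\dot w&=r^2\left(\tfrac12W'-f\gamma'-\dot\gamma\right)_x+r^4h\left(f\psi'+\dot\psi+u\right).\label{E5}
\end{align}
As a check, use the background identity $r^2f''/2-f=r^2h$. Equations \eqref{E1}--\eqref{E5} are then solved by the diffeomorphism mode
\begin{gather*}
\gamma=\dot\zeta+\frac{\zeta_{xx}}{2r},\qquad\psi=\xi+\frac{\zeta_x}{r},\qquad u=\frac{2f\zeta_x+\zeta_{xxx}}{2r^2}-\dot\xi,\\
W=(2f-rf')\dot\zeta-\tfrac12f'\zeta_{xx}+2r\ddot\zeta+\dot\zeta_{xx},
\end{gather*}
for any $\zeta(v,x)$ and $\xi(v,x)$ with $\xi_x=2\dot\zeta$.

It remains to locate the perturbed horizon. In this paragraph $r=r_+$, and $\varkappa=f'(r_+)/2\ge0$. A surface displaced from $r_+$ by $R(v,x)$ is null if $2\dot R=2\varkappa R+W$. Its generators then have $x$ velocity $\tilde u=u-R_x/r^2$ and expansion
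\begin{equation}
\theta=\frac{2\dot R}{r}+\tilde u_x=\omega R+\frac Wr+u_x,\qquad\omega=\frac{2\varkappa}{r}+\frac{k^2}{r^2}.
\end{equation}
The shear and matter terms in the Raychaudhuri equation are of second order, so $\dot\theta=\varkappa\theta$. Eliminating $R$ gives
\begin{equation}
(\partial_v-\varkappa)\left(\frac Wr+u_x\right)+\frac\omega2W=0.\label{E6}
\end{equation}
For $k\ne0$ we have $\omega>0$, and we now \emph{define} $R=-(W/r+u_x)/\omega$. Equation \eqref{E6} shows that this surface is null, and its expansion vanishes by construction. Thus, at the horizon,
\begin{equation}
W=2\dot R-2\varkappa R,\qquad\tilde u_x=-\frac{2\dot R}{r}.\label{H}
\end{equation}
Inserting these relations in \eqref{E4} gives
\begin{equation}
rW'=Z_x+2\dot R+2\varkappa R-\frac{2R_{xx}}{r}.\label{HW}
\end{equation}

\subsection{\textbf{Even-Parity Energy}}

Multiply \eqref{E2} by $2\dot\gamma$, \eqref{E3} by $\dot\psi$, and the $v$ derivative of \eqref{E1} by $u$. In the sum, the terms $r^2u_x\dot\gamma'$ and $r^4hu\dot\psi'$ cancel. What remains is $\dot e\simeq J'$, where
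\begin{align}
e&=r^2f\gamma'^2+\frac{w^2}{r^4}+\tfrac12r^4hf\psi'^2+\tfrac12r^2m\psi_x^2+\tfrac12r^2n(\psi_x-2\gamma)^2,\\
J&=r^2\dot\gamma\left(2f\gamma'+2\dot\gamma+u_x\right)+r^4h\dot\psi\left(f\psi'+\dot\psi+u\right)+u\dot w .
\end{align}
Since $h,m,n=\mathcal O(r^{-5})$, the conditions \eqref{bc} make $e$ integrable and make $J$ vanish at infinity.

The flux at the horizon has no obvious sign. To treat it, take $k\neq0$, set $r=r_+$, and write $u=\tilde u+R_x/r^2$ in the term $u\dot w$. For the first part use \eqref{E5} and \eqref{H}. For the second use the definition of $Z$. This gives
\begin{align}
\tilde u\dot w&\simeq r\dot RW'+r^2\tilde u_x\dot\gamma+r^4h\tilde u(\dot\psi+u),\\
R_x\dot w/r^2&\simeq-R_{xx}\dot\gamma-r^2hR_x\dot\psi-R_x\dot Z .
\end{align}
Introduce the horizon shear $\sigma=\dot\gamma+\tilde u_x/2$ and the velocity $\tau=\dot\psi+\tilde u$. By \eqref{H}, $r^2\tilde u_x^2/2=2\dot R^2$ and $r^2h\tilde uR_x\simeq2rhR\dot R$. Hence
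\begin{equation}
J\simeq2r^2\sigma^2+r^4h\tau^2-2\dot R^2+2rhR\dot R+r\dot RW'-R_x\dot Z .
\end{equation}
Substituting \eqref{HW} cancels $\dot R^2$, and the remaining terms form a time derivative:
\begin{equation}
J\simeq2r^2\sigma^2+r^4h\tau^2+\dot b,\qquad b=\Big[-R_xZ+\frac{R_x^2}{r}+(\varkappa+rh)R^2\Big]_{r_+}.
\end{equation}
The energy $\mathcal E=\langle b\rangle+\int_{r_+}^\infty\langle e\rangle\,dr$ therefore obeys
\begin{equation}
\frac{d\mathcal E}{dv}=-\left\langle2r^2\sigma^2+r^4h\tau^2\right\rangle_{r_+}\le0.\label{decay}
\end{equation}

The term $b$ is indefinite, so positivity must still be shown. Equations \eqref{E1} and \eqref{hm} give
\begin{equation}
Z'=\frac{2w}{r^3}+2rm\psi,\qquad(rh)'=-(h+2m).
\end{equation}
Both $Z$ and $rh$ vanish at infinity. Treating $R$ as independent of $r$, we can therefore write $b$ as an integral over the exterior:
\begin{equation}
b\simeq\varkappa R^2+\int_{r_+}^\infty\left[\frac{2R_xw}{r^3}+\frac{R_x^2}{r^2}-2rmR\psi_x+(h+2m)R^2\right]dr .
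\end{equation}
These are exactly the terms that complete the squares in $e$:
\begin{align}
\mathcal E=\varkappa\langle R^2\rangle+\int_{r_+}^\infty\Big\langle&r^2f\gamma'^2+\tfrac12r^4hf\psi'^2+\Big(\frac{w}{r^2}+\frac{R_x}{r}\Big)^2+hR^2\notag\\
&+\tfrac12m\,(r\psi_x-2R)^2+\tfrac12r^2n\,(\psi_x-2\gamma)^2\Big\rangle\,dr\ \ge0 .\label{squares}
\end{align}
This has the following consequences.

\begin{itemize}
\item[i)] \textbf{Boundedness.} Each term in \eqref{squares} is bounded by $\mathcal E(0)$ for all $v\ge0$. For example, the Cauchy-Schwarz inequality gives $\langle\gamma^2\rangle\le\mathcal E(0)\int_r^\infty d\bar r/[\bar r^2f(\bar r)]$ at every $r>r_+$.

\item[ii)] \textbf{No growing modes.} If $\mathcal E$ vanishes identically, then $R=\psi_x=w=\gamma'=0$. For $k\ne0$, the boundary conditions give $\psi=u=\gamma=0$. Equations \eqref{H} and \eqref{E4} then give $W=0$. For a mode proportional to $e^{\lambda v}$, the summed energy of its real and imaginary parts is proportional to $e^{2v\,\mathrm{Re}\lambda}$. If $\mathrm{Re}\,\lambda>0$, Eq.~\eqref{decay} forces this energy, and hence the mode, to vanish.

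\item[iii)] \textbf{No static modes.} For a static perturbation with $k\ne0$, multiply \eqref{E2} by $2\gamma$, \eqref{E3} by $\psi$ and \eqref{E1} by $u$. The sum is
\begin{equation}
2e\simeq\left[r^2\gamma(2f\gamma'+u_x)+r^4h\psi(f\psi'+u)+uw\right]'.
\end{equation}
At the horizon, \eqref{H} gives $u=R_x/r^2$, so $2\int\langle e\rangle dr=\langle R_xZ\rangle_{r_+}$. Equation \eqref{E5} gives $W'=-2hR$ there, and \eqref{HW} becomes $Z_x=2R_{xx}/r-2(\varkappa+rh)R$. Thus $\langle R_xZ\rangle=2\langle R_x^2/r+(\varkappa+rh)R^2\rangle$. It follows that $\mathcal E=0$, and the perturbation vanishes by ii).

\item[iv)] \textbf{Homogeneous modes.} For $k=0$, set $R=0$. Equation \eqref{E5} directly gives $J=2r^2\dot\gamma^2+r^4h(\dot\psi+u)^2$ at the horizon, so \eqref{decay} and \eqref{squares} remain valid. Vanishing energy and flux imply $\gamma=u=0$ and constant $\psi$. Equations \eqref{E4} and \eqref{E6} give $W=\mathrm{const}/r$, a static change of mass. A homogeneous change of $q$ is also constant, by flux conservation. None of these modes grows.
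\end{itemize}

\subsection{\textbf{Odd-Parity Energy}}

The odd metric perturbation is $dy\to dy+C$, where $C$ is a one-form on the $(v,r,x)$ space. Let $K=dC$. In model I, write $F=q[dx\wedge(dy+C)+H]$ with $H=d\mathcal A+C\wedge dx$. In model II, write $X^2=\sqrt q\,(y+\chi)$ and $D=d\chi-C$. The forms $K$, $H$ and $D$ are gauge invariant. Their subscripts below denote components.

The quadratic Lagrangian is $L_K+L_{\rm I}$ or $L_K+L_{\rm II}$, where
\begin{align}
L_K&=\tfrac14r^4K_{vr}^2-\tfrac14r^2\left(2K_{vx}K_{rx}+fK_{rx}^2\right),\notag\\
L_{\rm I}&=\tfrac12r^6hH_{vr}^2-\tfrac12r^4h\left(2H_{vx}H_{rx}+fH_{rx}^2\right),\\
L_{\rm II}&=-\tfrac12r^4h\left(2D_vD_r+fD_r^2\right)-\tfrac12r^2nD_x^2 .\notag
\end{align}
The counterparts of \eqref{bc} are
\begin{equation}
K_{vx}=\mathcal O(r^{-3}),\quad K_{vr},K_{rx}=\mathcal O(r^{-4}),\quad H_{vx},D_v,D_x=\mathcal O(1),\quad H_{vr},H_{rx},D_r=\mathcal O(r^{-2}).\label{bcodd}
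\end{equation}
In the gauge $C_v=\mathcal A_v=0$, every component with a $v$ index is the time derivative of a field. Noether's identity for $\partial_v$ then reads $\dot e\simeq J'$, with the gauge-invariant contributions
\begin{align}
e_K&=\tfrac14r^4K_{vr}^2+\tfrac14r^2fK_{rx}^2,&J_K&=\tfrac12r^2K_{vx}(K_{vx}+fK_{rx}),\notag\\
e_{\rm I}&=\tfrac12r^4h\left(r^2H_{vr}^2+fH_{rx}^2\right),&J_{\rm I}&=r^4hH_{vx}(H_{vx}+fH_{rx}),\\
e_{\rm II}&=\tfrac12r^4hfD_r^2+\tfrac12r^2nD_x^2,&J_{\rm II}&=r^4hD_v(D_v+fD_r).\notag
\end{align}
Each density is nonnegative. Each flux vanishes at infinity and is a square at the horizon. Hence $\int\langle e\rangle dr$ is nonnegative and nonincreasing for every $k$.

For a growing mode, this energy and its horizon flux must both vanish. All components appearing in $e$ are then zero. The identities $dK=0$, $dH=K\wedge dx$ and $dD=-K$ make $K_{vx}$, $H_{vx}$ and $D_v$ independent of $r$. Since they vanish at the horizon, they vanish everywhere, and the mode is pure gauge. This completes the proof.

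The exponent $5/2$ entered only through $h>0$, $m>0$ and the falloff of the boundary terms. The same proof therefore applies to the planar black holes of any $U$ with $U_B>0$, $U_{BB}>0$ and $n\ge0$ outside the horizon, provided that the energy converges and $J$, $Z$, $rh$ and the boundary term in iii) vanish at infinity. (In model II with $n=0$, a static $D_x$ is merely a relabeling of the medium.)

\section{\textbf{Conclusion}}

The thermodynamics of the $\kappa$-deformed AdS black string has been obtained in closed form. At fixed $a$, the horizon radius is at most $3/(4aP)$ and the temperature is at most $9/(10a)$. The heat capacity and the Gibbs free energy both change sign, and the transition to the vacuum soliton disappears above $a_c\simeq6.83\,\ell$. The stability throughout the physical range found at first order therefore does not survive in this ensemble.

Dynamical stability has been proved for magnetic and elastic realizations of the source, using the energy \eqref{squares} and its odd-parity counterpart. The result covers the branch with $C_P<0$ and the extremal string. It agrees with the Gubser-Mitra conjecture, because the mass \eqref{MSq} is convex in the entropy and the conserved flux.

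Three limitations remain. First, the source \eqref{source} is itself a first-order consequence of noncommutativity, so higher-order terms could change the metric when $aPr_+$ is of order one. Second, the two matter models reproduce this source but are not derived from the $\kappa$-Poincar\'e algebra. Third, the stability result is an energy bound for smooth linear perturbations. It gives no decay rate, does not control transverse derivatives on an extremal horizon, and leaves nonlinear stability open.

\end{document}
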